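\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\HT}{\mathrm{HT}}

\title{A short proof of the product formula for alternating sign matrices
(quasi-)invariant under a quarter-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent\textbf{Abstract.}
Aval and Duchon counted the alternating sign matrices quasi-invariant under a
quarter-turn by factoring a square ice partition function. We give a shorter,
self-contained proof of their factorization, in every even size and with all its
parameters. One specialization, proved for a rectangular corner of a matrix,
leads to closed formulas for the three partition functions involved. The
factorization can be read off from these formulas.

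\medskip
\noindent\textbf{R\'esum\'e.}
Aval et Duchon ont compt\'e les matrices \`a signes alternants quasi-invariantes
par quart de tour en factorisant une fonction de partition. Nous donnons de cette
factorisation une preuve plus courte et autonome. Une seule sp\'ecialisation
conduit \`a des formules explicites pour les trois fonctions de partition en jeu.
\end{quote}

\section{Introduction}

A square integer matrix is an \emph{alternating sign matrix} (ASM) if, along each
row and each column, the partial sums belong to $\{0,1\}$ and the total is $1$.
The formula of Mills, Robbins and Rumsey \cite{MRR} for the number $A(N)$ of
ASM's of size $N$ was established by Zeilberger \cite{Zei} and then, using square
ice, by Kuperberg \cite{Kup1}. Robbins \cite{Rob} predicted relations between
$A(N)$ and the numbers $A_{\HT}(N)$ and $A_{\QT}(N)$ of ASM's fixed by a
half-turn (HTASM's) and by a quarter-turn (QTASM's). These relations are now
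theorems.

\begin{theo}[Kuperberg \cite{Kup2}]\label{th:kup}
$A_{\QT}(4N)=A_{\HT}(2N)\,A(N)^2$.
\end{theo}

\begin{theo}[Razumov, Stroganov \cite{RSQT}]
$A_{\QT}(4N\pm1)=A_{\HT}(2N\pm1)\,A(N)^2$.
\end{theo}

No QTASM has size $4N+2$. In that size Duchon \cite{Duc} considered
\emph{quasi-invariant} matrices (qQTASM's), whose symmetry fails only at the
center, and he conjectured the following value for their number, still written
$A_{\QT}(4N+2)$.

\begin{theo}[Aval, Duchon \cite{AD}]\label{th:form}
$A_{\QT}(4N+2)=A_{\HT}(2N+1)\,A(N)\,A(N+1)$.
\end{theo}

Aval and Duchon derive Theorems \ref{th:kup} and \ref{th:form} from a
factorization of partition functions, Theorem \ref{th:main} below. They split it
into four identities according to the orientation of a central edge. They prove
these with ten specialization formulas, a pseudo-symmetry in the two central
parameters, and Stroganov's theorem \cite{Str1,Ava} that the partition function
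of all ASM's is fully symmetric.

We give a simpler proof of the same factorization. Instead of comparing the
partition functions with one another, we compare each of them with an explicit
expression whose symmetry is evident (Theorem \ref{th:closed}). A single
specialization then suffices, and it is proved once for all the models
(Lemma \ref{le:spec}). We need neither the splitting nor the pseudo-symmetry, and
Stroganov's theorem becomes a consequence. No earlier result on ASM's or square
ice is assumed.

Several ingredients are borrowed. Interpolation from a recurrence is the method
of Korepin \cite{Kor} and Kuperberg \cite{Kup1,Kup2}, and cutting a lattice into
corners goes back to Baxter \cite{Bax}. The sliding of a bent line through a grid
is taken from \cite{AD}, and the recurrences we obtain for the partition
functions are among those found there. The functions $S$ and $T$ below are the
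Schur functions by which Stroganov \cite{Str1,Str2} and Okada \cite{Oka}
evaluated Kuperberg's determinants, and their recurrence is standard (see also
\cite{DZ}). Our closed formulas are modelled on the one of Razumov and Stroganov
\cite{RSHT} for HTASM's of odd size.

Section \ref{se:qqt} encodes a (q)QTASM by one of its corners.
Section \ref{se:ice} defines the partition functions and states the results about
them, which are proved in Section \ref{se:proofs}.

\section{Quasi-invariant ASM's and their corners}\label{se:qqt}

\begin{defi}
A \emph{qQTASM} is an ASM of size $4N+2$ whose central $2\times2$ submatrix is
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$, and whose other
entries are invariant under a quarter-turn.
\end{defi}

By a \emph{(q)QTASM of size $2n+2$} we mean a QTASM if $n$ is odd and a qQTASM if
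$n$ is even. Rows are numbered from the bottom and columns from the left. A
\emph{block} is a rectangular integer array whose partial row sums (from the
left) and partial column sums (from the bottom) all belong to $\{0,1\}$.

\begin{lemm}\label{le:corner}
Keeping the first $n+2$ rows and the first $n$ columns is a bijection from the
(q)QTASM's of size $2n+2$ to the $(n+2)\times n$ blocks in which the sums of row
$k$ and of column $k$ add up to $1$ for each $k\le n$. In such a block, the sums
$i,j$ of the two top rows satisfy $i+j\equiv n\pmod 2$.
\end{lemm}

\begin{proof}
The four rotated copies of the corner tile the matrix minus its center. Each
non-central line of the matrix consists of row $k$ and column $k$ of the corner,
for some $k\le n$, read from opposite ends. This gives the stated condition.
Summing it over $k$ shows that $n+i+j$ is twice the total of the block.

It remains to fill in the center. Coming from the two nearest sides, each central
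entry is preceded by the partial sums $i$ and $j$. If $n$ is odd, then $i\ne j$,
and we get an ASM exactly when the center is zero. If $n$ is even, we get an ASM
exactly when the center is a permutation matrix (for $i=j=0$) or the negative of
one (for $i=j=1$). In each case the definition allows just one choice.
\end{proof}

Here is a qQTASM with $n=2$ and $i=j=1$, with its corner in bold:
\[
\left(\begin{array}{rrrrrr}
0&0&1&0&0&0\\
0&0&0&1&0&0\\
\mathbf0&\mathbf1&0&-1&0&1\\
\mathbf1&\mathbf0&-1&0&1&0\\
\mathbf0&\mathbf0&1&0&0&0\\
\mathbf0&\mathbf0&0&1&0&0
\end{array}\right).
\]

\section{Square ice and partition functions}\label{se:ice}

\subsection{Notations}

We write $\bar t=1/t$ and $\sigma(t)=t-\bar t$. Throughout,
$a=\exp(\mathrm{i}\pi/3)$, so that $a^3=-1$, $a+\bar a=1$,
$\sigma(a^2)=\sigma(a)$ and $\sigma(a)^2=-3$. The quantity
$[t]=\sigma(at)/\sigma(a)$ is odd in $t$ and satisfies
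\begin{gather}
[1]=[a]=1,\qquad [\bar a]=0,\qquad [at]=[\bar t\,],\label{eq:br1}\\
[r][s]=[\bar r][\bar s]+[\bar ars].\label{eq:br2}
\end{gather}
For a list $W$ of variables, $|W|$ is its length, $\overline W$ is the list of
inverses, and $P_v(W)=\prod_{w\in W}[w/v]$. The complement of a binary word
$\alpha$ is written $\alpha^*$.

We record an arrow of square ice by a label: $0$ if it points right or down, $1$
if it points left or up. In an \emph{ice state}, the labels around each vertex
satisfy
\[
\text{right}-\text{left}=\text{top}-\text{bottom},
\]
and this difference is the \emph{entry} of the vertex. In particular:
\begin{equation}\label{eq:frozen}
\text{if left $=$ top $=0$, or if right $=$ bottom $=0$, then all four labels are $0$.}
\end{equation}
Each line carries a parameter. The crossing of a horizontal line $u$ and a
vertical line $v$ has parameter $t=u/v$, and its weight is
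\[
1\ \text{ if its entry is $\pm1$},\qquad
[t]\ \text{ if its four labels are equal},\qquad
[\bar t\,]\ \text{ otherwise}.
\]
These are the weights of \cite{AD} divided by $\sigma(a)$. The weight of a state
is the product of the weights of its vertices, and a partition function is a sum
of weights of states.

Taking partial sums as labels identifies blocks with the states of a rectangular
grid whose left and bottom boundary labels are $0$. We denote by
\[
C_{\alpha,\beta}(U\mid V)
\]
the partition function of the blocks with row parameters $U$, column parameters
$V$, row sums $\alpha$ and column sums $\beta$.

\subsection{Partition functions for the three classes}\label{se:classes}

For $|U|=|V|=N$, the partition function of the ASM's of size $N$ is
$Z(U,V)=C_{1\cdots1,\,1\cdots1}(U\mid V)$. We regard it as a function of one list
of $2N$ variables, equal to $1$ on the empty list.

Let $X=(x_1,\dots,x_n)$. The partition functions $H_n(X;x,y)$ of the HTASM's of
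size $n+1$ and $Q_n(X;x,y)$ of the (q)QTASM's of size $2n+2$ use the parameters
of \cite{AD}, which are as follows.
\begin{itemize}
\item For $H_n$ with $n$ odd, write $X=(U,V)$ with $|V|=|U|+1$. The left half of
the matrix has columns $V$ and rows $U,x,y$ followed by $U$ reversed.
\item For $H_n$ with $n$ even, write $X=(V,U)$ with $|V|=|U|$. The first rows are
$V,x$ and the first columns are $U,y$. The central entry gets no weight.
\item For $Q_n$, the left half has rows $X,x,y$ followed by $X$ reversed. The
four central entries get no weight. Here we put $V=X$ and let $U$ be empty.
\end{itemize}
The parameters are extended to the whole square by the half-turn or the
quarter-turn, and the weight of a matrix is the product of the weights of one
entry from each orbit. In every case, $V$ lists the non-central lines crossed by
the line $y$.

The choice of the entries does not matter. Indeed, the sums on the two sides of a
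zero in a line of an ASM are complementary, so a quarter-turn exchanges the two
kinds of zeros. It also changes $t$ into $\bar t$, hence it preserves weights.
This applies to qQTASM's too, since the kind of a non-central zero can be read
without crossing the center.

We can therefore express everything through blocks:
\begin{align}
Q_n(X;x,y)&=\sum C_{\alpha ij,\,\alpha^*}(X,x,y\mid X),\label{eq:Q}\\
H_n(X;x,y)&=\sum C_{\alpha ij,\,\beta}(U,x,y\mid V)\;
   C_{\beta^*,\,\alpha^*}(V\mid U)&&(n\text{ odd}),\label{eq:Ho}\\
H_n(X;x,y)&=\sum C_{\alpha j,\,\beta}(U,y\mid V)\;
   C_{\beta^*i,\,\alpha^*}(V,x\mid U)&&(n\text{ even}).\label{eq:He}
\end{align}
The sums run over all binary words $\alpha,\beta$ of the appropriate lengths and
all $i,j\in\{0,1\}$. Equation \eqref{eq:Q} is Lemma \ref{le:corner}. For the
other two, take the left half of the matrix, together with the upper half of the
central column if there is one. Cut it just above the central row or rows, and
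turn the upper piece counterclockwise. Each non-central line of the matrix is
then made of a row of one block and a column of the other, with complementary
sums. Comparing the totals of the two blocks forces $i+j=1$ in \eqref{eq:Ho} and
$i=j$ in \eqref{eq:He}. This is exactly what the central lines require, the
central entry being $1-2i$ in the second case.

\begin{theo}[Aval, Duchon \cite{AD}]\label{th:main}
We have
\begin{align*}
Q_n(X;x,y)&=H_n(X;x,y)\,Z(X,x)\,Z(X,y)&&\text{for }n=2N-1,\\
Q_n(X;x,y)&=H_n(X;x,y)\,Z(X)\,Z(X,x,y)&&\text{for }n=2N.
\end{align*}
\end{theo}

This is Theorem 6 of \cite{AD}. The functions $Z_{\QT}(2n+2;\cdot)$,
$Z_{\HT}(n+1;\cdot)$ and $Z(N;\cdot)$ used there are our $Q_n$, $H_n$ and $Z$
with one more factor $\sigma(a)$ per vertex. The left-hand sides have $n(n+2)$
vertices and the right-hand sides have $(n+1)^2$, which accounts for the factor
$\sigma(a)^{-1}$ in that statement. When all variables equal $1$, so do all
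weights, and we obtain Theorems \ref{th:kup} and \ref{th:form}.

\subsection{Closed formulas}

Among the integers $e$ with $|e|<3N$ and $3\nmid e$, there are $2N$ of each
parity. For $W=(w_1,\dots,w_{2N})$, consider
\begin{equation}\label{eq:alt}
3^{-N(N-1)/2}\;
\frac{\det\bigl(w_k^{\,e_l}\bigr)_{1\le k,l\le 2N}}{\prod_{k<l}\sigma(w_k/w_l)}.
\end{equation}
We call this $S(W)$ when $e_1>\dots>e_{2N}$ are those integers with the parity of
$N$, and $T(W)$ when they are the others. Both equal $1$ on the empty list, and
$S(x,y)=1$, $T(x,y)=x/y+y/x$. Put
\begin{align*}
K&=(X,y),&L&=(X,x),&\rho_n(x,y)&=\frac{ax-\bar ay}{\sigma(a)(x+y)}&&(n\text{ odd}),\\
K&=(X,x,y),&L&=X,&\rho_n(x,y)&=\frac{xy}{x^2+xy+y^2}&&(n\text{ even}),
\end{align*}
and define
\begin{equation}\label{eq:Phi}
\Phi_n(X;x,y)=\rho_n(x,y)\bigl(S(K)T(L)+T(K)S(L)\bigr),\qquad
\Psi_n=\Phi_n\,S(K)\,S(L).
\end{equation}

\begin{theo}\label{th:closed}
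We have $Z=S$, and $H_n=\Phi_n$ and $Q_n=\Psi_n$ for all $n\ge0$.
\end{theo}

Theorem \ref{th:main} follows at once, since $Q_n=\Phi_nS(K)S(L)=H_nZ(K)Z(L)$.
The formula $Z=S$ is due to Stroganov and Okada \cite{Str1,Oka}. The case of
$H_n$ with $n$ even corresponds to \cite{RSHT}, and the cases with $n$ odd and
$x=y$ to \cite{Kup2,Oka}. The proof below covers all cases together.

\section{Proofs}\label{se:proofs}

We check that the two sides of each formula in Theorem \ref{th:closed} have the
same degree bound, symmetries and recurrence, and we conclude by induction.

\subsection{Laurent polynomials}

A Laurent polynomial has \emph{half-width at most $d$} in a variable if the
exponents of that variable lie in $[-d,d]$. It is then determined by $2d$
distinct non-zero roots, up to a factor free of that variable.

\begin{lemm}\label{le:ST}
For $|W|=2N\ge2$, the functions $S(W)$ and $T(W)$ are symmetric Laurent
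polynomials, homogeneous of degree $0$ and invariant under
$W\mapsto\overline W$. In each variable, $S$ has half-width at most $N-1$ and the
parity of $N-1$, while $T$ has half-width at most $N$ and the parity of $N$.
Moreover, for $|W'|=2N-2$,
\begin{equation}\label{eq:STrec}
S(av,v,W')=P_v(W')\,S(W'),\qquad T(av,v,W')=P_v(W')\,T(W').
\end{equation}
\end{lemm}

\begin{proof}
Let $\Delta$ be the determinant in \eqref{eq:alt}. Its exponents have a common
parity, so it vanishes for $w_k=\pm w_l$ and is divisible by the denominator. The
set of exponents is symmetric about $0$, and $(e_1,e_2)$ is $(3N-2,3N-4)$ for $S$
and $(3N-1,3N-5)$ for $T$. Comparing numerator and denominator gives everything
except \eqref{eq:STrec}.

In the variable $v$, the determinant $\Delta(av,v,W')$ has half-width at most
$e_1+e_2=6N-6$. It vanishes whenever $v^6=w^6$ for some $w\in W'$. Indeed, for
$w=\pm v$ or $w=\pm av$ two rows are proportional. For $w=\pm a^2v$, the rows of
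$v$, $w$ and $av=-a^4v$ are dependent, because $1+a^{2e}+a^{4e}=0$ when
$3\nmid e$. These are $12N-12$ roots, so
\[
\Delta(av,v,W')=c\prod_{w\in W'}\sigma(v^3/w^3)
\]
with $c$ free of $v$. The numbers $e_3+3,\dots,e_{2N}+3$ are the exponents of
$\Delta(W')$. Expanding along the first two rows and comparing the coefficients
of $v^{6N-6}$ therefore gives
\[
c=(a^{e_1}-a^{e_2})\,\Delta(W')=(-1)^{N-1}\sigma(a)\,\Delta(W').
\]
The factors of the denominator that involve the first two variables are
$\sigma(a)\prod_{w}\sigma(av/w)\sigma(v/w)$, and
$\sigma(v^3/w^3)=-\sigma(av/w)\,\sigma(v/w)\,\sigma(a)[w/v]$. The quotient in
\eqref{eq:alt} is thus the one for $W'$ multiplied by
$(-1)^{N-1}\sigma(a)^{2N-2}P_v(W')=3^{N-1}P_v(W')$, which proves
\eqref{eq:STrec}.
\end{proof}

\begin{lemm}\label{le:laurent}
The functions $H_n,\Phi_n,Q_n,\Psi_n$ are Laurent polynomials, homogeneous of
degree $0$. Both $H_n$ and $\Phi_n$ have half-width at most $\lceil n/2\rceil$ in
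$y$, and the parity of $n$ in each $x_k$. Both $Q_n$ and $\Psi_n$ have half-width
at most $n$ in $y$, and are odd in each $x_k$.
\end{lemm}

\begin{proof}
For $H_n$ and $Q_n$, the variable $y$ occurs at $|V|$ vertices, and only the
parities need an argument. In $H_n$, the entries whose parameter involves $x_k$
are represented by the $n+1$ entries of one line. In \eqref{eq:Q}, they are the
$2n$ entries of row $k$ and column $k$ other than the common one. In both cases
their sum is odd, so an odd number of them are non-zero. Each of the zeros
contributes a factor that is odd in $x_k$.

The denominator of $\rho_n$ vanishes at $y=-x$ if $n$ is odd, and at $y=-ax$ and
$x=-ay$ if $n$ is even. At the same points without the minus sign we have
$S(K)T(L)=T(K)S(L)$, trivially for $n$ odd and by \eqref{eq:STrec} for $n$ even.
Since $S(K)$ and $T(K)$ have opposite parities, the two terms cancel when the
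sign is restored. Hence $\Phi_n$ and $\Psi_n$ are Laurent polynomials.

Their parities follow from Lemma \ref{le:ST} and $|K|+|L|=2n+2$. In $y$, the
half-widths of $S(K)$ and $T(K)$ are at most $\lfloor n/2\rfloor$ and
$\lfloor n/2\rfloor+1$. As $y\to0$ or $\infty$, the factor $\rho_n$ stays bounded
if $n$ is odd and tends to $0$ if $n$ is even. This gives the stated bounds.
\end{proof}

\subsection{Symmetries}

A \emph{staircase} is a line that travels rightwards and downwards through a
grid, with parameter $av$ on its horizontal steps and $v$ on its vertical steps,
for some $v$. Its label does not change at a bend. We use the classical
Yang--Baxter equation \cite{Bax} in the following form, and include its
verification.

\begin{lemm}[Yang--Baxter equation]\label{le:YB}
Sliding a staircase across a vertex does not change the partition function,
whatever the six external labels:
\[
\begin{tikzpicture}[scale=.75,baseline=-.5ex]
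\draw (-1.6,0) node[left]{$i$} -- (1.6,0) node[right]{$k$};
\draw (0,-1.6) node[below]{$j$} -- (0,1.6) node[above]{$l$};
\draw[thick,rounded corners] (-.9,.9) node[left]{$p$} -- (.9,.9)
   -- (.9,-.9) node[below]{$q$};
\node at (-.25,-.28){\scriptsize$t$};
\node at (-.25,.62){\scriptsize$r$};
\node at (.65,-.28){\scriptsize$s$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[scale=.75,baseline=-.5ex]
\draw (-1.6,0) node[left]{$i$} -- (1.6,0) node[right]{$k$};
\draw (0,-1.6) node[below]{$j$} -- (0,1.6) node[above]{$l$};
\draw[thick,rounded corners] (-.9,.9) node[above]{$p$} -- (-.9,-.9)
   -- (.9,-.9) node[right]{$q$};
\node at (-.25,-.28){\scriptsize$t$};
\node at (-.25,-1.18){\scriptsize$r$};
\node at (-1.15,-.28){\scriptsize$s$};
\end{tikzpicture}
\]
\end{lemm}

\begin{proof}
If the row and the column have parameters $u$ and $w$, the three vertices have
parameters $t=u/w$, $r=av/w$ and $s=u/v$, so that $rs=at$. Both sides vanish
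unless $q-p=(l-j)-(k-i)$, which leaves $20$ cases. Weights are unchanged if all
labels are complemented. They are also unchanged if the picture, with its labels,
is given a half-turn; this exchanges the two sides and exchanges $(i,j,p)$ with
$(k,l,q)$. The $8$ cases with $(i,j,p)=(k,l,q)$ follow, and the other $12$ reduce
to three:
\[
\begin{array}{cc|cc}
(i,j,p)&(k,l,q)&\text{left-hand side}&\text{right-hand side}\\\hline
(0,0,0)&(1,1,0)&[\bar r][\bar s]+[t]&[r][s]\\
(0,0,0)&(0,1,1)&[\bar s][t]+[\bar r]&[s][\bar t\,]\\
(0,0,1)&(1,0,0)&[\bar r][t]+[\bar s]&[r][\bar t\,]
\end{array}
\]
Each line is an instance of \eqref{eq:br2}.
\end{proof}

\begin{lemm}\label{le:sym}
The function $Z(U,V)$ is symmetric in $V$. Each function $F$ among
$H_n,\Phi_n,Q_n,\Psi_n$ is symmetric in the corresponding list $V$ of
Section \ref{se:classes}, and satisfies
\begin{equation}\label{eq:mirror}
F(X;x,y)=F(\overline X;\bar y,\bar x)\quad(n\text{ odd}),\qquad
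F(X;x,y)=F(\overline X;\bar x,\bar y)\quad(n\text{ even}).
\end{equation}
\end{lemm}

\begin{proof}
For $\Phi_n$ and $\Psi_n$ this follows from Lemma \ref{le:ST} and the form of
$\rho_n$.

Consider two adjacent rows of a block, $u$ below $u'$, and put $z=u/u'$. View the
upper row as a staircase, and prolong it at its right end by a vertical step
across the lower row. The new vertex has parameter $az$. Now slide the staircase
across the whole lower row. The rows are exchanged, and the new vertex reaches
the left boundary, where its weight is $[az]$ by \eqref{eq:frozen}. So exchanging
$u$ and $u'$ acts on the four values of $C$ indexed by the sums $00,01,10,11$ of
these rows through the matrix
\[
R(z)=\frac1{[az]}
\begin{pmatrix}[az]&0&0&0\\0&1&b&0\\0&b&1&0\\0&0&0&[az]\end{pmatrix},
\qquad b=[\bar a\bar z]=-\frac{\sigma(z)}{\sigma(a)}.
\]
Since $C_{\alpha,\beta}(U\mid V)=C_{\beta,\alpha}(\overline V\mid\overline U)$,
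exchanging adjacent columns $u,u'$ acts through $R(\bar z)$. The matrix $R(z)$ is
symmetric and commutes with complementation. Also $R(z)R(\bar z)=I$, because
\eqref{eq:br2} gives $[az][a\bar z]=1-b^2$.

In \eqref{eq:Q}--\eqref{eq:He}, each variable of $V$ belongs to one row and one
column, whose sums are complementary and are summed over. When two adjacent
variables of $V$ are exchanged, the two matrices therefore cancel. Moreover $R$
fixes the components $00$ and $11$. Hence $Z(U,V)$ is symmetric in $V$, and $Q_n$
is symmetric in $x,y$ when $n$ is even, since then $i=j$ in \eqref{eq:Q}.

Finally, reflect the matrices in the horizontal axis, leaving the center of a
qQTASM as it is. This permutes each class and exchanges the two kinds of zeros,
which amounts to inverting all parameters. It exchanges the positions of $x$ and
$y$, except for $H_n$ with $n$ even, where it fixes them. Together with the
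symmetry of $Q_n$ just noted, this gives \eqref{eq:mirror}.
\end{proof}

\subsection{One specialization and its recurrences}

\begin{lemm}\label{le:spec}
For any lists $U,V$ and any $j,k\in\{0,1\}$,
\[
C_{\alpha j,\,\beta k}(U,av\mid V,v)=\delta_{jk}\,P_v(U,V)\,C_{\alpha,\beta}(U\mid V).
\]
\end{lemm}

\begin{proof}
The top right vertex has parameter $a$. By \eqref{eq:br1}, its weight is $1$ if
left $=$ bottom and right $=$ top, and $0$ otherwise. We may thus replace it by
two bends. One of them gives $\delta_{jk}$. The other joins the last row and the
last column into a staircase, with both end labels $0$, that runs above and to
the right of the grid $(U\mid V)$. Slide it until it runs to the left of this
grid and below it. Applying \eqref{eq:frozen} repeatedly from its two ends, we
see that all labels at its vertices are $0$. These vertices contribute
$\prod_{u\in U}[u/v]\prod_{w\in V}[av/w]$, which is $P_v(U,V)$ by \eqref{eq:br1}.
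The rest of the grid contributes $C_{\alpha,\beta}(U\mid V)$.
\end{proof}

\begin{lemm}\label{le:rec}
Let $n\ge1$. With $U,V$ as in Section \ref{se:classes}, write $V=(V',v)$ and
$X'=(V',U)$. Let $c_n=[x/v]$ for $n$ odd and $c_n=1$ for $n$ even. Then
\begin{align}
H_n(X;x,av)&=c_n\,P_v(X')\,H_{n-1}(X';v,x),\label{eq:Hrec}\\
Q_n(X;x,av)&=[x/v]\,P_v(X')^2\,Q_{n-1}(X';v,x).\label{eq:Qrec}
\end{align}
The same relations hold with $\Phi$ in place of $H$ and $\Psi$ in place of $Q$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{le:spec} to the block that contains $y$. It erases the last row
and the last column of this block, with the factor $P_v(X',v,x,X')$ in
\eqref{eq:Q}, $P_v(U,x,V')$ in \eqref{eq:Ho}, and $P_v(U,V')$ in \eqref{eq:He}.
The remaining sums are \eqref{eq:Q}, \eqref{eq:He} and \eqref{eq:Ho}
respectively, for the arguments $(X';v,x)$.

In \eqref{eq:Phi}, relation \eqref{eq:STrec} erases $v$ and $av$ from $K$, with
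the factor $c_{n-1}P_v(X')$. Up to order, the two remaining lists are those
attached to $(X';v,x)$. Since $c_nc_{n-1}=[x/v]$, both relations reduce to
\[
c_{n-1}\,\rho_n(x,av)=c_n\,\rho_{n-1}(v,x).
\]
Now
\[
[x/v]=\frac{(ax-v)(x+\bar av)}{\sigma(a)\,xv}
\qquad\text{and}\qquad x^2+xy+y^2=(x+ay)(x+\bar ay),
\]
so both sides equal $\dfrac{ax-v}{\sigma(a)(x+av)}$ when $n$ is odd, and
$\dfrac{av-\bar ax}{\sigma(a)(x+v)}$ when $n$ is even.
\end{proof}

\subsection{Conclusion}

We first prove $Z=S$ by induction on $N$, starting from the empty list. Let $y$
be the parameter of the top row, which has exactly one non-zero entry. In $y$,
the difference $Z-S$ has half-width at most $N-1$ and the parity of $N-1$. By
Lemma \ref{le:spec}, relation \eqref{eq:STrec} and the induction hypothesis, it
vanishes at $y=av$ for the last column parameter $v$. By symmetry and parity, it
vanishes at $y=\pm av$ for all $N$ column parameters. These $2N$ roots force
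$Z=S$.

Next, let $D$ be $H_n-\Phi_n$ or $Q_n-\Psi_n$. For $n=0$ all four functions equal
$1$. Let $n\ge1$, so that $V$ is not empty, and assume the result for $n-1$. By
Lemma \ref{le:rec}, $D$ vanishes at $y=av$ for the last variable $v$ of $V$. By
Lemma \ref{le:sym} the same holds for every $v\in V$, and since $D$ is even or
odd in $v$, it also vanishes at $y=-av$. Its half-width in $y$ is at most $|V|$
by Lemma \ref{le:laurent}. Therefore
\begin{equation}\label{eq:D}
D=D_0\prod_{v\in V}[v/y],\qquad\text{with $D_0$ free of $y$.}
\end{equation}

If $n$ is even, \eqref{eq:mirror} shows that $D$ also vanishes at $y=\bar av$ for
$v\in V$. The product in \eqref{eq:D} does not vanish there, so $D_0=0$.

If $n$ is odd, \eqref{eq:D} shows that $D$ has the parity of $|V|$ in $y$, and by
\eqref{eq:mirror} it has the same parity in $x$. It is odd in each of the $n$
variables $x_k$. Changing the signs of all the variables thus turns $D$ into
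$-D$. But $D$ is homogeneous of degree $0$, so $D=0$.

This proves Theorem \ref{th:closed}, and with it Theorems \ref{th:main},
\ref{th:kup} and \ref{th:form}. \qed

\end{document}
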